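# A short proof of the Lim–Yun estimates for two nearly touching conducting balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lim and Yun determined how the electric field between two nearly touching perfectly conducting balls in $\mathbb R^n$, $n\ge3$, depends on the gap and on the radii. Their proof analyses two infinite series of image charges. We prove their estimates from the maximum principle and Green's identity, in all dimensions at once. The main point is that the potential difference is governed by the harmonic mean of the gap width over the smaller sphere. The estimates hold, with constants depending only on $n$, whenever the gap is at most the diameter of the smaller ball.

## 1. Introduction

### The theorem

Let $n\ge3$, and let $D_i=B_{r_i}(z_i)$ be the open balls with centres
$$z_1=(r_1+\epsilon)e_1,\qquad z_2=-(r_2+\epsilon)e_1 .$$
After a reflection we may assume $R:=r_1\ge r_2=:r$. Put $E=\mathbb R^n\setminus\overline{D_1\cup D_2}$, and let $\nu$ be the unit normal on $\partial E$ pointing into $E$.

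Given an entire harmonic function $H$, let $u$ be the unique solution of
$$
\Delta u=0\ \text{in }E,\qquad u|_{\partial D_i}\ \text{constant},\qquad \int_{\partial D_i}\partial_\nu u\,dS=0,\qquad u-H=O(|x|^{1-n}).
$$
Write
$$U=u|_{\partial D_1}-u|_{\partial D_2},\qquad \Omega=B_{4(r_1+r_2)}(0),\qquad M=\sup_\Omega|\nabla H|.$$
Throughout, $c$ and $C$ denote positive constants that depend only on $n$, and $X\asymp Y$ means $cY\le X\le CY$.

The following statement collects the main results of Lim and Yun [1, Theorems 2.1, 2.3 and 2.4 of the arXiv version].

**Theorem A.** *Put*
$$\lambda=\frac{r_1r_2}{r_1+r_2}\,\frac1{|\log\epsilon|}\quad(n=3),\qquad\qquad \lambda=\frac{r_1r_2}{r_1+r_2}\quad(n\ge4).$$
*For sufficiently small $\epsilon>0$ the following hold.*

1. *If $H=a\cdot x$, then $|U|\asymp|a_1|\lambda$.*
2. *If $H=a\cdot x$ and $a_1\ne0$, then $\sup_E|\nabla u|\le C|a_1|\lambda/\epsilon$, and $|\nabla u|\ge c|a_1|\lambda/\epsilon$ at some point of the shortest segment joining the balls.*
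3. *If $H=a\cdot x$ and $a_1=0$, then $\sup_E|\nabla u|\le C|a|$.*
4. *For every $H$, both $\sup_E|\nabla(u-H)|$ and $\sup_{E\cap\Omega}|\nabla u|$ are at most $CM\lambda/\epsilon$.*

The threshold for $\epsilon$ may depend on the radii and, in part 2, on the direction of $a$. For $n=3$, the upper bound in part 1 is misprinted in [1] with $|\log\epsilon|$ in the numerator; we prove the intended, stronger bound. In part 3, the argument of [1] gives an extra factor $R/r$ (see Remark 2.2 there); we prove the bound without it.

### Previous proofs

Lim and Yun express an auxiliary potential as two infinite series of image charges. They solve a recurrence for the positions of the charges, split the series at an index of order $\epsilon^{-1/2}$, and estimate three families of sums, one of them alternating. This is the only proof I know that covers all $n\ge3$ with constants independent of the radii. Related work is of two kinds.

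*Explicit series, for $n=3$.* Kang, Lim and Yun [2] found the asymptotics of $\nabla u$ for equal radii. Unequal radii were treated by Lim and Yu [3], using bispherical coordinates and the Euler–Maclaurin formula, and by Li, Wang and Xu [4], who refined the image-charge analysis. These papers identify exact leading coefficients, which we do not, and they require a finer analysis of the series.

*General shapes.* Bao, Li and Yin [5] obtained the rates $(\epsilon|\log\epsilon|)^{-1}$ and $\epsilon^{-1}$ for strictly convex inclusions, using the maximum principle and energy estimates. Gorb and Novikov [6] used barriers for the $p$-Laplacian, and Li, Li and Yang [7] obtained asymptotics for $n=2,3$. In these works the constants depend on the geometry, and the lower bounds involve an implicitly defined flux. They do not give the dependence on the radii in Theorem A.

Dong and Yang [8] give a recent survey.

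### What is new

Let $\ell$ be the harmonic mean of $|x_1|$ over the smaller sphere:
$$\frac1\ell=\frac1{|\partial D_2|}\int_{\partial D_2}\frac{dS}{|x_1|}.$$
We prove the following scale-invariant strengthening of Theorem A.

**Theorem B.** *Let $n\ge3$ and $0<\epsilon\le r\le R$.*

*(i) For every entire harmonic $H$,*
$$|U|\le CM\ell,\qquad \sup_E|\nabla(u-H)|\le C\Big(\frac{|U|}{\epsilon}+M\Big).$$

*(ii) If $H=a\cdot x$, then $|U|\asymp|a_1|\,\ell$.*

*Moreover, $\ell=2r/\log(1+2r/\epsilon)$ if $n=3$, and $\ell\asymp r$ if $n\ge4$.*

We split $u=Uh+v$, where $h$ has potential difference one and $v$ has potential difference zero. Two short comparison arguments show that, on the whole of the smaller sphere,
$$\partial_\nu h\asymp\frac1{|x_1|},\qquad |\partial_\nu v|\le CM .$$
Since $u$ has no flux through that sphere, $|U|\le CM\ell$. The lower bound follows from the first estimate and a sign observation. No series, special coordinates, energy estimates or limit $\epsilon\to0$ are needed. The cases $n=3$ and $n\ge4$ differ only in the value of $\ell$.

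Several ingredients are borrowed. The function $h$ and identity (5) below are due to Yun [9]. The splitting of $u$ is that of Kang, Lim and Yun [10]. Finding $U$ from a flux balance follows [5, 6]. Shell barriers are classical and also appear in [1, 5, 6]. The new step is the direct proof of the two displayed estimates, uniformly in both radii and the gap (Lemmas 2 and 3). The proof assumes only textbook facts about harmonic functions.

## 2. Preliminaries

From now on $0<\epsilon\le r\le R$. Functions that are constant on each sphere are extended into the balls by those constants. The gradient of such a function on $\partial E$, taken from $E$, is normal to $\partial E$.

We use the following standard facts. The Dirichlet problem in $E$ with smooth data has a unique solution $w$ that tends to $0$ at infinity, and $w$ is smooth up to $\partial E$. Its Kelvin transform is harmonic across the origin [11, Chapter 4]. Hence
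$$w=m(w)|x|^{2-n}+O(|x|^{1-n}),$$
this expansion may be differentiated, and $m(w)>0$ if $w>0$ in $E$. Consequently:

- Green's identity for two such functions has no term at infinity.
- If $m(w)=0$, then $\int_{\partial E}\partial_\nu w\,dS=0$.
- $\sup_E|\nabla w|=\max_{\partial E}|\nabla w|$, since $|\nabla w|$ is subharmonic and tends to $0$.

Let $h_i$ be the solution equal to $1$ on $\partial D_i$ and $0$ on the other sphere. It is positive in $E$, so $m_i:=m(h_i)>0$. Define
$$h=\frac{m_2h_1-m_1h_2}{m_1+m_2}.$$
Then $h=O(|x|^{1-n})$, and $h$ is even in each of $x_2,\dots,x_n$. Its boundary values $k_i=h|_{\partial D_i}$ satisfy $k_2<0<k_1$ and $k_1-k_2=1$. By the maximum principle, $k_2\le h\le k_1$. Therefore
$$
\partial_\nu h\le0\ \text{ on }\partial D_1,\qquad K:=\int_{\partial D_2}\partial_\nu h\,dS=-\int_{\partial D_1}\partial_\nu h\,dS. \tag{1}
$$

## 3. Three comparison lemmas

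For a ball $B$, let $2B$ be the concentric ball of twice the radius. A continuous function $f\ge0$ that is harmonic on $\{f>0\}$ is subharmonic, because the sub-mean-value inequality is trivial at its zeros.

**Lemma 1.** *Let $B=B_s(z)$ and $\omega\supset\overline{2B}$. Suppose $f:\omega\to[0,A]$ is continuous, subharmonic in $2B$, and zero on $B$. Then*
$$f(y)\le\frac{2nA}{s}\operatorname{dist}(y,B)\qquad\text{for all }y\in\omega .$$

*Proof.* Put $t=|y-z|/s$. The claim is trivial if $t\le1$ or $t\ge2$. In the shell $1<t<2$, the harmonic function $2A(1-t^{2-n})$ vanishes on the inner boundary and is at least $A$ on the outer one. So $f\le2A(1-t^{2-n})\le2nA(t-1)$ there. ∎

**Lemma 2.** *We have $|\nabla h|\le C/|x_1|$ on both spheres, and $\partial_\nu h\ge c/|x_1|$ on $\partial D_2$.*

*Proof.* Fix $x\in\partial D_i$, and put
$$s=|x_1|/3,\qquad B=B_s\big(x-s\nu(x)\big).$$
Since $|x_1|\le2r_i+\epsilon\le3r_i$, the ball $B$ lies in $D_i$ and touches $\partial D_i$ at $x$.

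*Upper bound.* The ball $2B\subset B_{3s}(x)$ does not cross the hyperplane $\{y_1=0\}$, so it misses the other conductor. Thus Lemma 1 applies to $f=|h-k_i|$ with $A=1$. Letting $y\to x$ along the normal gives $|\nabla h(x)|\le2n/s$.

*Lower bound.* Let $i=2$, and let $B_s(p)$ be the mirror image of $B$ in $\{y_1=0\}$. Since $r\le R$, the mirror image of $D_2$ lies in $D_1$. Hence $B_s(p)\subset D_1$, and
$$
|p-z_2|\ge r+s,\qquad |x-p|\le2|x_1|+s=7s. \tag{2}
$$

Let $\hat p\in D_2$ be the inverse point of $p$ with respect to $\partial D_2$. Consider the classical Green function of the exterior of $D_2$,
$$G(y)=|y-p|^{2-n}-\Big(\frac r{|p-z_2|}\Big)^{n-2}|y-\hat p|^{2-n}.$$
It is harmonic in $E$, vanishes on $\partial D_2$ and at infinity, and is at most $s^{2-n}$ on $\partial D_1$. The function $h-k_2$ equals $0$ on $\partial D_2$ and $1$ on $\partial D_1$, and has a positive limit at infinity. By the maximum principle,
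$$h-k_2\ge s^{n-2}G\quad\text{in }E .$$

Both sides vanish at $x$, so we may compare their normal derivatives there. The formula for the Poisson kernel and (2) give
$$
\partial_\nu h(x)\ge s^{n-2}\partial_\nu G(x)=(n-2)\,s^{n-2}\,\frac{|p-z_2|^2-r^2}{r\,|x-p|^n}\ge\frac{2(n-2)}{7^n\,s}.\qquad∎
$$

**Lemma 3.** *The function $v=u-Uh$ satisfies $|\nabla v|\le CM$ on both spheres.*

*Proof.* The function $v$ takes the same constant value $\kappa$ on both spheres. The harmonic function $w=v-H$ is $O(|x|^{1-n})$ and equals $\kappa-H$ on $\partial E$.

If $w$ were positive on all of $\partial E$, the maximum principle would give $w\ge\delta h_1$ for some $\delta>0$. This is impossible, since $m(w)=0<m_1$. The same applies to $-w$. Hence
$$\min_{\partial E}H\le\kappa\le\max_{\partial E}H .$$
As $\operatorname{diam}\Omega\le16R$, it follows that $|H-\kappa|\le16MR$ in $\Omega$. The maximum principle then gives $|w|\le16MR$ in $E$.

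Thus $f=|v-\kappa|$ is subharmonic in $\mathbb R^n$, vanishes on both balls, and is at most $32MR$ in $\Omega$. Note that $\Omega$ contains $\overline{2D_1}$ and $\overline{2D_2}$.

Apply Lemma 1 first to the larger ball, with $B=D_1$ and $\omega=\Omega$:
$$
f\le CM\operatorname{dist}(\cdot,D_1)\quad\text{in }\Omega. \tag{3}
$$
Every point of $\overline{2D_2}$ is within $3r+2\epsilon\le5r$ of $D_1$. So (3) improves the bound on $f$ to $CMr$ on that set. Now apply Lemma 1 to the smaller ball, with $B=D_2$ and $\omega=\overline{2D_2}$:
$$
f\le CM\operatorname{dist}(\cdot,D_2)\quad\text{in }2D_2. \tag{4}
$$
Taking normal derivatives in (3) on $\partial D_1$, and in (4) on $\partial D_2$, proves the lemma. ∎

## 4. Proofs of the theorems

### Proof of Theorem B

Integrating Lemma 2 over $\partial D_2$ gives
$$K\asymp|\partial D_2|/\ell .$$

**(i)** The flux of $u=Uh+v$ through $\partial D_2$ is zero. By Lemma 3,
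$$|U|\,K=\Big|\int_{\partial D_2}\partial_\nu v\,dS\Big|\le CM\,|\partial D_2| ,$$
so $|U|\le CM\ell$.

On $\partial E$ we have $|x_1|\ge\epsilon$, so Lemmas 2 and 3 give
$$|\nabla(u-H)|\le|U|\,|\nabla h|+|\nabla v|+|\nabla H|\le C\Big(\frac{|U|}\epsilon+M\Big).$$
The maximum principle extends this bound to $E$.

**(ii)** On each sphere $h$ is constant, and both $u$ and $H$ have zero flux. Green's identity therefore gives
$$\int_{\partial E}(u-H)\,\partial_\nu h\,dS=\int_{\partial E}h\,\partial_\nu(u-H)\,dS=0 .$$
By (1), this says
$$
UK=-\int_{\partial E}H\,\partial_\nu h\,dS. \tag{5}
$$
For $H=x_j$ with $j\ge2$, the integral vanishes because $h$ is even in $x_j$. By linearity it remains to treat $H=x_1$.

In that case the integrand $-x_1\partial_\nu h$ is nonnegative on $\partial D_1$ by (1), and is at least $c$ on $\partial D_2$ by Lemma 2. Hence $UK\ge c|\partial D_2|$, so $U\ge c\ell$. Part (i) gives $U\le C\ell$.

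**The value of $\ell$.** On $\partial D_2$ write $|x_1|=\epsilon+rt$ with $0\le t\le2$. Under normalised surface measure, $t$ has density proportional to $(t(2-t))^{(n-3)/2}$. For $n=3$ this gives
$$\frac1\ell=\frac12\int_0^2\frac{dt}{\epsilon+rt}=\frac1{2r}\log\Big(1+\frac{2r}\epsilon\Big).$$
For $n\ge4$, the function $1/t$ is integrable against this density. Since $rt\le|x_1|\le3r$, we get $\ell\asymp r$. ∎

### Proof of Theorem A

We have $r/2\le r_1r_2/(r_1+r_2)\le r$, and $\log(1+2r/\epsilon)/|\log\epsilon|\to1$ as $\epsilon\to0$. Hence $\ell\asymp\lambda$ for small $\epsilon$.

Part 1 is now Theorem B(ii). Part 4 follows from Theorem B(i), because $\ell\ge\epsilon$ and $|\nabla H|\le M$ in $\Omega$.

For $H=a\cdot x$ we have $M=|a|$, and Theorem B gives
$$
\sup_E|\nabla u|\le C\Big(\frac{|a_1|\,\ell}{\epsilon}+|a|\Big). \tag{6}
$$
If $a_1=0$, this is part 3. If $a_1\ne0$, the first term dominates for small $\epsilon$, since $\ell/\epsilon\to\infty$. This is the upper bound in part 2.

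Finally, the mean value theorem on the segment from $-\epsilon e_1$ to $\epsilon e_1$ gives a point where
$$|\nabla u|\ge\frac{|U|}{2\epsilon}\ge\frac{c\,|a_1|\,\ell}{\epsilon}.$$
This is the lower bound in part 2. ∎

Since $|\nabla u|\to|a|$ at infinity, the last display also shows that (6) is sharp throughout the range $0<\epsilon\le r\le R$:
$$\sup_E|\nabla u|\asymp|a|+\frac{|a_1|\,\ell}{\epsilon}.$$

## 5. Two complements

Neither is needed for Theorems A and B.

**The best constant for a transverse field.** Boundedness of the field between grounded spheres goes back to Ammari, Dassios, Kang and Lim [12]. We show that the best constant in part 3 of Theorem A is $C=n$.

After rotating and normalising, $H=x_2$. By uniqueness $u$ is odd in $x_2$, so it vanishes on both spheres and on $\{x_2=0\}$. The maximum principle in $E\cap\{x_2>0\}$ gives
$$0\le u\le u_i:=x_2\Big(1-\frac{r_i^n}{|x-z_i|^n}\Big),\qquad i=1,2.$$
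Hence $|\nabla u|\le n|x_2|/r_i\le n$ on $\partial D_i$. Since $|\nabla u|$ is subharmonic and tends to $1$ at infinity, $|\nabla u|\le n$ in $E$.

For sharpness, note that $|u-u_1|\le r_2$ on $\partial E$, and hence in $E$. The mean value theorem gives, for every $t>0$,
$$\sup_E|\nabla u|\ge\frac{u_1\big(z_1+(r_1+t)e_2\big)-r_2}{t}.$$
The right side does not depend on $\epsilon$. It tends to $n$ when we let $r_2\to0$ and then $t\to0$.

**The plane.** Theorem B(i) and (ii) also hold for $n=2$, where $\ell=\sqrt{\epsilon(2r+\epsilon)}$. This recovers the rate for perfectly conducting discs from [13, 14].

As in [1], let $p_i\in D_i$ be the two points that are mutually inverse with respect to both circles. Take $h$ to be the multiple of $\log(|x-p_2|/|x-p_1|)$ with $k_1-k_2=1$. By Green's representation formula in each disc, (5) becomes $U=H(p_1)-H(p_2)$. Here $p_1-p_2=2\alpha e_1$, where $\alpha>0$ satisfies
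$$\big(\sqrt{R^2+\alpha^2}-R\big)+\big(\sqrt{r^2+\alpha^2}-r\big)=2\epsilon .$$
The second bracket is at least the first, so it lies in $[\epsilon,2\epsilon]$. Thus $\ell\le\alpha\le2\ell$, which gives both estimates for $U$.

The gradient bound uses only Lemma 1, the upper bound in Lemma 2, and Lemma 3. Their proofs need two changes. In Lemma 1, use the barrier $A\log_2t$. In Lemma 3, replace $h_1$ by the constant $1$. This is legitimate because a bounded harmonic function in the planar domain $E$ lies between the extremes of its boundary values.
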